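# QUANTUM HALL EFFECT AT FINITE TEMPERATURES: BEYOND OHM'S LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** The height of the dissipative conductivity peak in a long-range random potential is found at a finite electric field $E$. The known 3/13 law is shown to fail above a very low threshold, beyond which the current *decreases* as $E^{-3/7}$. Matching upper and lower bounds are proved for a lattice model of disorder.

## 1 Introduction

A strong magnetic field ties electrons to the equipotentials of a smooth random potential. Almost all of these are closed, so dissipative conduction rests on inelastic scattering and depends on its rate nonanalytically. Let $d$ and $\Gamma$ be the correlation radius and the amplitude of the potential, $\lambda\ll d$ the magnetic length, and $D_i$ the diffusion coefficient due to inelastic scattering. I measure lengths in units of $d$, energies and $T$ in units of $\Gamma$, fields in units of $\Gamma/ed$, and conductivities in units of $e^2/h$. I also write $D=D_i/D_0$, with $D_0=\lambda^2\Gamma/\hbar$.

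For $D^{3/13}\ll T$, the theory reviewed by Polyakov [1] gives a peak of width $\Delta\nu\sim T$ and height

$$\sigma_{xx}^p\sim D^{3/13}/T . \tag{1}$$

The exponent comes from the percolation analysis of convective diffusion [2,3]. It has since been supported by a variational argument conditional on percolation hypotheses [4], by resummed perturbation theory [5], and by simulations [6]. Equation (1) describes linear response. This paper determines what replaces it at a finite field.

The geometry of the problem has long been known [7]. A field $E\ll1$ tilts the potential and opens some of the equipotentials. An open trajectory meanders on the scale $\xi=E^{-4/7}$, and its length exceeds its net advance by a factor $E^{-3/7}$. These are the exponents of gradient percolation [8], proved by Nolin [9]. It is also known that a mean drift can suppress transverse diffusion in periodic flows [10]. To my knowledge, the nonlinear dissipative current in a random potential has not been obtained.

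The answer is easy to anticipate. The energy that an electron on an open trajectory gives to the bath, per unit path length, does not depend on $E$. A stronger field straightens the path and so *reduces* the loss. This suggests

$$\sigma_{xx}^p\sim\sigma_0\equiv\frac{D}{T\,E^{10/7}},\qquad E\ \ge\ E_*\equiv D^{7/13}. \tag{2}$$

At $E=E_*$, Eq. (2) reduces to Eq. (1). At larger fields the current $\sigma_{xx}^pE$ falls off as $E^{-3/7}$. Section 2 states the result precisely, and Secs. 3–6 prove it.

## 2 Drift and Diffusion in a Tilted Potential

Let $V$ be the random potential and $U=V+Ey$. The occupation $f(\mathbf r)$ of the Landau level obeys the Fokker–Planck equation for drift and inelastic diffusion, with Pauli blocking and a bath at temperature $T$:

$$\nabla\cdot\mathbf j=0,\qquad \mathbf j=f\mathbf v-D\Big(\nabla f+\frac qT\nabla U\Big)=f\mathbf v-\frac DT\,q\,\nabla\phi . \tag{3}$$

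Here $\mathbf v=(\partial_yU,-\partial_xU)$, $q=f(1-f)$, and $\phi=U+T\ln[f/(1-f)]$. To first order in $E$, this is the model behind Eq. (1). I make no expansion in $E$.

For $V$, take independent values, uniform on $[-1,1]$, at the sites of the unit triangular lattice, and interpolate linearly in each triangle. The sample is a lattice rhombus whose side $\Lambda$ is a power of 2, with periodic conditions on $V$ and $f$. Its height is $H=\sqrt3\Lambda/2$, and the voltage across it is $W=EH$. With angular brackets denoting the spatial average, the dissipative and Hall currents are

$$J=-\langle j_y\rangle=\sigma_{xx}E,\qquad \langle j_x\rangle=\sigma_{xy}E .$$

By the usual comparison principle, the solutions with $0<f<1$ form a continuous family that increases pointwise with $\nu=\langle f\rangle$. Along this family, $\sigma_{xy}$ passes from 0 to 1.

We shall see that each level $U=a$ contains exactly one open equipotential $\gamma_a$. Define

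$$\ell(a)=\Lambda^{-1}\oint_{\gamma_a}|\nabla U|\,dl ,$$

and let $\ell_{\min}$ and $\bar\ell$ be its infimum and its mean over $a$.

**Result.** *For every $\eta>0$ there are constants $c,C>0$ with the following property. If $E\le c$ and $\Lambda\ge C\xi$, then with probability at least $1-\eta$ the statements below hold for all $D,T>0$ and all fillings.*

*(a) Without further conditions,*

$$\sigma_{xx}\le C\sigma_0 . \tag{4}$$

*(b) If $E\ge E_*$, then*

$$\sigma_{xx}\ \ge\ c\,\big[\sigma_{xy}(1-\sigma_{xy})-CW/T\big]_+^2\;\sigma_0 , \tag{5}$$

*where $[\,\cdot\,]_+$ is the positive part.*

*(c) In the limit $D\to0$, at any voltage and temperature,*

$$cE^{-3/7}\le\ell_{\min}\le\frac{T\,J}{D\,\sigma_{xy}(1-\sigma_{xy})}\le\bar\ell\le CE^{-3/7}. \tag{6}$$

Parts (a) and (b) establish Eq. (2) up to constant factors, all the way down to $E_*$, in samples with $\xi\ll\Lambda\ll T/E$. This window is wide whenever $E^{3/7}\ll T$. At $E=E_*$, that is just the condition under which Eq. (1) applies. Part (c) covers larger samples and lower temperatures when the scattering is weak.

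In particular, the differential conductivity must be negative at a fixed, finite $D$. Take a field $E_1\ge E_*$ in this window, and choose the filling so that $\sigma_{xy}=1/2$ there. Equations (4) and (5) give

$$J(E_2)\le C(E_1/E_2)^{3/7}J(E_1)\qquad\text{for } E_1<E_2\le c .$$

Below, $\lesssim$ and $\asymp$ denote bounds up to constants independent of $E$, $D$, $T$ and $\Lambda$.

## 3 Open Trajectories: Gates and Coordinates

I use the following facts about site percolation on the triangular lattice [11–13].

- At density $1/2$, an annulus with radii $m<n$ is crossed by two arms of opposite colors with probability $\asymp(m/n)^{1/4}$. For four alternating arms the probability is $\asymp(m/n)^{5/4}$, and for one arm in a half-plane it is $\asymp(m/n)^{1/3}$. Prescribing macroscopic corridors and landing zones for the arms changes only the constants.
- The two- and four-arm estimates remain true if the site densities differ from $1/2$ by at most $\epsilon$ and $n\lesssim\epsilon^{-4/3}$. So do the Russo–Seymour–Welsh lower bounds on crossing probabilities.
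- A color whose density is below $1/2-\epsilon$ crosses a box of size $n$ with probability $\lesssim\exp(-cn\epsilon^{4/3})$.

Let $r$ be a power of 2 within a factor of two of $c_1\xi$, where $c_1$ is a small constant fixed below. Put

$$\delta=\tfrac{\sqrt3}{2}Er\asymp E^{3/7},\qquad L=r^{3/4}\asymp E^{-3/7},\qquad K=\Lambda/r ,$$

so that $W=K\delta$. Unroll the sample along $y$ into a cylinder. Cut the cylinder into $K$ columns $ir\le x_1<(i+1)r$, where $x_1=x-y/\sqrt3$.

Fix a level $a_k=k\delta$. Call a site *high* if $U>a_k+2\delta$ and *low* if $U<a_k-2\delta$. In a given column, let $Q_0$ be the rhombus of side $r$ centered at height $a_k/E$. Let $Q_+$ and $Q_-$ be the rhombi just above and below it.

A *gate* is an edge $zz'$ in the central ninth of $Q_0$ with two properties. First, $V_z\ge1/2$ and $V_{z'}\le-1/2$. Second, within the column, a path of high sites joins $z$ to height $a_k/E+H/4$, and a path of low sites joins $z'$ to height $a_k/E-H/4$. Call the column *good* if it contains at least $N=c_2r^{7/4}$ gates. For a given $k$, different columns are independent. We first show that, for small $c_2$, each is good with probability bounded away from zero.

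Let $\mathcal A_t$ be the event that $z$ is joined to the top of $Q_+$ by sites of $Q_0\cup Q_+$ with $V>t$, while $z'$ is joined to the bottom of $Q_-$ by sites of $Q_0\cup Q_-$ with $V<-t$. For $t=4\delta$ these paths are high and low, respectively. For $t=0$ we have $P(\mathcal A_0)\gtrsim r^{-1/4}$.

The signs and moduli of the site values are independent, so raising $t$ simply blocks each site with probability $t$. By Russo's formula, $-dP(\mathcal A_t)/dt$ is the expected number of pivotal sites. I bound it by Kesten's method [11].

A pivotal site at distance $n\le r/20$ from the edge has four arms to distance $n/4$. In addition, two arms cross the annuli around the edge with radii $(1,n/2)$ and $(2n,r/4)$. The three events are independent, and their joint probability is $\lesssim r^{-1/4}n^{-5/4}$.

For a more distant pivotal site, let $b$ be its distance to the boundary of the parallelogram that confines its path. It has four arms up to a distance of order $b$, and one arm in a half-plane from there to a distance of order $r$. The edge still has its two arms. The joint probability is $\lesssim r^{-1/4}b^{-5/4}(b/r)^{1/3}$, and there are $O(r)$ sites for each $b$.

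Both sums over sites are $\lesssim r^{-1/4}r^{3/4}$. Since $\delta r^{3/4}\lesssim c_1^{7/4}$, we can fix $c_1$ so that $P(\mathcal A_{4\delta})\gtrsim r^{-1/4}$.

To extend the upper path, require that $Q_+$ be crossed from side to side by high sites. Require also that this crossing be joined to height $a_k/E+H/4$ by a chain of high crossings of overlapping boxes of size $r$. Because of the tilt, the $n$th box is crossed with probability at least $\max\{c,1-C\exp(-cn^{4/3})\}$. The product over $n$ is bounded below. The same construction applies to the lower path.

Once the values in $Q_0$ are fixed, all the requirements are increasing above $Q_0$ and decreasing below it. By the Harris inequality, the extensions therefore cost only a constant factor. So do the conditions on $V_z$ and $V_{z'}$. The mean number of gates is thus $\gtrsim r^{7/4}$.

Two edges at distance $n$ are both gates with probability $\lesssim n^{-1/2}(n/r)^{1/4}$, by the critical two-arm estimate. Hence the second moment is $\lesssim r^{7/2}$, and the Paley–Zygmund inequality proves the claim.

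It follows that, except with probability $Ke^{-cK}$, every level $a_k$ has at least $cK$ good columns. Moreover, except with probability $\lesssim K^2\exp(-cK^{4/3})$, every $r\times2r$ and $2r\times r$ box of the grid is crossed the long way both by sites with $V>-W/10$ and by sites with $V<W/10$. These crossings continue the two paths of each gate to $y=\pm\infty$ within its column. From now on I assume that both events occur.

A gate and its two paths form a cut through the cylinder. On this cut, any value $a$ with $|a-a_k|<2\delta$ is taken only once, on the gate itself. So for every $a$ other than a site value there is exactly one winding equipotential $\gamma_a$, and it passes through all the gates of level $a_k$. This gives

$$\ell_{\min}\gtrsim KN/\Lambda\asymp L . \tag{7}$$

Define $u(\mathbf r)=\sup\{a:\mathbf r\text{ lies above }\gamma_a\}$. This function equals $U$ on the open trajectories and is constant on each region of closed ones. It is Lipschitz, because a segment joining two points crosses every intermediate $\gamma_a$. Furthermore, $u-Ey$ is periodic, and

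$$\mathbf v\cdot\nabla u=0,\qquad\langle|\nabla u|^2\rangle=E\bar\ell . \tag{8}$$

The second relation is the coarea formula.

We also need a coordinate *along* the trajectories in the band $R_k=\{|u-a_k|<2\delta\}$. Select $N$ gates in each good column. Just downstream of each of them, inside one triangle, $R_k$ is a straight strip of width $\asymp\delta$. Call a piece of this strip of small fixed length, with its ends parallel to the gate, a *patch*. The cut through a gate meets $R_k$ only at the entrance to its patch.

We may therefore define a continuous function $X_k$ on $R_k$ that is locally constant outside the patches and increases linearly through each of them. Let the increase be $gr/N$, where $g$ counts the columns since the preceding good one. Then $X_k$ grows by $\Lambda$ in one turn around the cylinder.

The cuts stay in their columns. Hence, with a suitable additive constant, $|X_k-x_1|\le rG_{ki}$ in column $i$. Here $G_{ki}$ is the distance, in columns, between the nearest good columns on the two sides of $i$, disregarding columns $i-1$, $i$ and $i+1$. Both $g$ and $G_{ki}$ have geometric tails.

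With $k$ running over one period of $K$ levels, the estimates needed below are

$$\sum_k\int_{R_k}|\nabla u|^2\Big[1+\frac{(X_k-x_1)^2}{r^2}\Big]\lesssim\Lambda^2EL,\qquad \sum_k\int_{R_k}|\nabla X_k|^2\lesssim\frac{\Lambda^2E}{L}. \tag{9}$$

By Markov's inequality, it suffices to bound the expectations. For the second sum, there are at most $K^2N$ patches, each of area $\asymp\delta$, and the slope in a patch is $\asymp gr/N$. This gives $K^2N\delta(r/N)^2\asymp\Lambda^2E/L$.

For the first sum, consider a triangle at distance $nr$ from the line $y=a/E$. If $\gamma_a$ visits it, the triangle has two arms to distance $r$. Apply the two-arm estimate up to the radius $\min\{r,(n\delta)^{-4/3}\}$, and exponential decay beyond that radius. The probability is then $\lesssim r^{-1/4}e^{-cn}$, and the arm event is independent of $G_{ki}$.

The mean length of $\gamma_a$, weighted by $1+G_{ki}^2$, is therefore $\lesssim\Lambda r\cdot r^{-1/4}=\Lambda L$. Since $|\nabla U|$ is bounded, integration over $a$ gives the first estimate. In particular $\bar\ell\lesssim L$, which together with Eq. (7) proves the outer inequalities in Eq. (6).

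## 4 Energy Balance: A Ceiling on the Current

For any function $g$ with a periodic gradient, current conservation gives

$$\langle\mathbf j\cdot\nabla g\rangle=\langle\mathbf j\rangle\cdot\langle\nabla g\rangle . \tag{10}$$

Take $g=\phi$. The drift term drops out, because $f\,\mathbf v\cdot\nabla\phi=-T\,\mathbf v\cdot\nabla\ln(1-f)$ is the divergence of a periodic field. Next take $g=u$. The drift term drops out again, by Eq. (8). The two functions have the same mean gradient, so

$$E^2\sigma_{xx}=\frac DT\langle q|\nabla\phi|^2\rangle=\frac DT\langle q\,\nabla\phi\cdot\nabla u\rangle . \tag{11}$$

The Schwarz inequality and $q\le1/4$ now yield

$$\langle q|\nabla\phi|^2\rangle\le\tfrac14E\bar\ell,\qquad J\le\frac{D\bar\ell}{4T}. \tag{12}$$

This proves (a). Note that nothing was assumed about $D$, $T$ or the filling. Equation (1) must therefore fail for $E\gg E_*$, however large the sample.

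## 5 Weak Scattering: An Exact Solution

Let $D\to0$ in a fixed sample. The problem then reduces to one on the set of trajectories, as in the averaging method of Freidlin and Wentzell [14]. In the present case the reduction can be justified directly.

We have $\nabla f=q(\nabla\phi-\nabla U)/T$, so Eq. (12) bounds $\langle|\nabla f|^2\rangle$ uniformly in $D$. Along a subsequence, $f$ converges to some $f_0$ in mean square, its gradient converges weakly, and $J/D$ tends to a limit $I$. The dissipative part of $\mathbf j$ is $O(D)$, whence $\mathbf v\cdot\nabla f_0=0$.

On the open trajectories, therefore, $f_0=F(u)$ for some function $F$ of period $W$. This function is absolutely continuous, as one sees by restricting $f_0$ to a patch. Closed trajectories carry no net drift current, so the limiting value of $\sigma_{xy}$ is the mean of $F$ over a period.

In Eq. (10), take for $g$ an arbitrary function of $u$ with a periodic derivative. The drift term vanishes identically. Dividing by $D$ and using the coarea formula, we obtain in the limit

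$$\ell(a)\Big[F'(a)+\frac{F(1-F)}{T}\Big]=I . \tag{13}$$

Divide Eq. (13) by $\ell(a)$ and average over a period. The function $F(1-F)$ is concave, and the mean of $1/\ell$ is at least $1/\bar\ell$. Therefore $TI\le\bar\ell\,\sigma_{xy}(1-\sigma_{xy})$.

Suppose, on the other hand, that $TI<\ell_{\min}\,\sigma_{xy}(1-\sigma_{xy})$. Then $F'<0$ wherever $F$ is close to $\sigma_{xy}$. This is impossible for a periodic function, which must take its mean value. The proof of (c) is complete.

When $\ell(a)$ does not depend on the level, as one expects in a macroscopic, statistically homogeneous sample, the two bounds coincide:

$$\sigma_{xx}=\frac{D\,\ell}{TE}\;\sigma_{xy}(1-\sigma_{xy}). \tag{14}$$

The transition then traces a parabola in the conductivity plane.

The field also limits how narrow the transition can be. The patches with levels in an interval $da$ have total area $\gtrsim\Lambda L\,da$, and $f$ increases pointwise with $\nu$. For two states in the limit $D\to0$, this gives

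$$\Delta\nu\ \gtrsim\ EL\,\Delta\sigma_{xy}\ \asymp\ E^{4/7}\,\Delta\sigma_{xy}. \tag{15}$$

Thus the law $\Delta\nu\sim T$ cannot continue below $T\sim E^{4/7}$.

## 6 Finite Scattering Rate: Down to the Threshold

It remains to prove (b), for which $D$ cannot be sent to zero. The idea is that local equilibrium would make $f$ decrease with $U$ across every gate, while the drift keeps $f$ nearly uniform along the trajectories. Since $f$ is periodic, the two tendencies conflict, and the conflict forces dissipation.

The pair $(X_k,U)$ maps the patches of $R_k$ one-to-one onto the rectangle $0\le X<\Lambda$, $|a-a_k|<2\delta$. The Jacobian is $\mathbf v\cdot\nabla X_k\ge0$. Write $f_k(X,a)$ for $f$ in these coordinates. An overbar will denote the uniform mean over $k$, and over $X$ and $a$ where they appear. Put $s=(\sigma_{xx}/\sigma_0)^{1/2}$. By (a), $s\lesssim1$.

Consider first the variation of $f$ *across* the patches. The derivative $\partial_a$ acts along the gate, where the slope of $U$ is of order unity. Thus $|\partial_a\phi|\lesssim|\nabla\phi|$, and

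$$\partial_af_k=\frac qT(\partial_a\phi-1),\qquad \overline{q|\partial_a\phi|}\lesssim\frac1{\Lambda^2E}\sum_k\int_{R_k}q|\nabla\phi|\,|\nabla X_k|\lesssim s . \tag{16}$$

The last step uses the Schwarz inequality, Eqs. (9) and (11), and the fact that at most four bands overlap at any point.

To control the variation *along* the trajectories, we insert trial functions into Eq. (10). By Eq. (11) and $D/T\asymp\sigma_0E/L$, the dissipative term obeys

$$\frac DT\big|\langle q\nabla\phi\cdot\nabla g\rangle\big|\lesssim sE\sigma_0\|g\|,\qquad \|g\|^2\equiv\frac EL\langle|\nabla g|^2\rangle . \tag{17}$$

Let $\beta_k(a)=[1-|a-a_k|/\delta]_+$. These functions sum to unity. Define

$$F_k(X)=\frac1\delta\int\beta_kf_k\,da,\qquad A_k=\frac1\Lambda\int F_k\,dX,\qquad B_k=\frac1{\Lambda\delta}\iint\beta_{k+1}f_k\,da\,dX .$$

The numbers $B_k$ and $A_{k+1}$ sample the same trajectories at two different sets of gates. Since $\mathbf v\cdot\nabla u=0$, the drift term of a trial function $b(u)\Psi(X_k)$ is simply $\iint f_k\,b(a)\,\Psi'(X)\,da\,dX$.

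Take the periodic function

$$g=\sum_k\epsilon_k\,\beta_{k+1}(u)\,(X_{k+1}-X_k),\qquad \epsilon_k=\operatorname{sign}(A_{k+1}-B_k).$$

Equation (9) and $r/\delta\asymp1/E$ give $\|g\|\lesssim1$. The drift term is $\langle f\mathbf v\cdot\nabla g\rangle=E\,\overline{|A_{k+1}-B_k|}$. Hence

$$\overline{|A_{k+1}-B_k|}\lesssim s\sigma_0 . \tag{18}$$

Next introduce $w_k(a)=\int_{-\infty}^a(\beta_k-\beta_{k+1})\,da'$. This weight is supported in the $k$th band, lies between $0$ and $\delta$, and has integral $\delta^2$. Integration by parts gives

$$B_k-A_k=\frac1{\Lambda\delta T}\iint w_k\,q\,(\partial_a\phi-1)\,da\,dX . \tag{19}$$

Let $q_*$ be the mean of $q$ over all the patches, taken with the normalized weights $w_k$. Average Eq. (19) over $k$, and use the periodicity of $A_k$. Equations (16) and (18) then give

$$\frac\delta Tq_*\lesssim\frac\delta Ts+s\sigma_0 .$$

Now $T\sigma_0/\delta\asymp DE^{-13/7}$, which is at most of order unity for $E\ge E_*$. This is where the threshold enters. We conclude that

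$$\sigma_{xx}\gtrsim q_*^2\,\sigma_0\qquad(E\ge E_*) \tag{20}$$

at any voltage and temperature.

To finish, we show that $q_*$ is close to $\sigma_{xy}(1-\sigma_{xy})$. Four comparisons are needed. Throughout, we use $s\lesssim1$ and $\sigma_0\lesssim\delta/T$.

First, integrating Eq. (16) across a patch gives $\overline{|f_k-F_k|}\lesssim\delta/T$.

Second, take $g=\sum_k\beta_k(u)\Psi_k(X_k)$. Here $\Psi_k$ is periodic, vanishes at $X=0$, and has as its derivative $\operatorname{sign}(F_k-A_k)$ minus the mean of this sign over $X$. Then $|\Psi_k|\le2\Lambda$, so $\|g\|\lesssim K$ by Eq. (9). The drift term is $E\,\overline{|F_k-A_k|}$, and therefore $\overline{|F_k-A_k|}\lesssim K\delta/T$.

Third, Eqs. (16), (18) and (19) give $\overline{|A_{k+1}-A_k|}\lesssim\delta/T$. Summing over a period shows that $|A_k-\bar A|\lesssim K\delta/T$ for every $k$.

Fourth, take $g=\sum_k\beta_k(u)X_k$, whose mean gradient is $\nabla x_1$. Because $\sum_k\beta_k'=0$,

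$$\nabla g=\sum_k\big[\beta_k'\,(X_k-x_1)\nabla u+\beta_k\nabla X_k\big],$$

so that $\|g\|\lesssim1$. The drift term is $E\bar A$, while the right-hand side of Eq. (10) is $E(\sigma_{xy}+\sigma_{xx}/\sqrt3)$. Hence $|\bar A-\sigma_{xy}|\lesssim\sigma_0\lesssim\delta/T$.

Since $K\delta=W$, the four estimates combine to $\overline{|f_k-\sigma_{xy}|}\lesssim W/T$. The normalized weights $w_k$ are bounded by a constant times the uniform weight, so

$$q_*\ge\sigma_{xy}(1-\sigma_{xy})-CW/T .$$

Substitution into Eq. (20) proves (b).

## 7 Conclusion

We have extended the classical theory of the $\sigma_{xx}$ peak to finite fields and found that (i) the 3/13 law is confined to fields $eEd\lesssim\Gamma(D_i/D_0)^{7/13}$, in ordinary units; (ii) above this threshold, the peak current density is

$$J\asymp\frac eh\,\frac{\Gamma^2}{Td}\,\frac{D_i}{D_0}\Big(\frac{\Gamma}{eEd}\Big)^{3/7},$$

so that the current–voltage curve has a falling branch; and (iii) for weak scattering, the width of the transition is at least of order $(eEd/\Gamma)^{4/7}$, however low the temperature.

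The proofs concern Eq. (3), which omits tunneling and treats the applied field as uniform, with the lattice potential of Sec. 2. Their extension to other potentials with finite-range correlations rests on the universality of percolation. At finite $D$ and $W\gg T$, I have proved only Eqs. (4) and (20). A matching lower bound there would require excluding a separation of the open trajectories into large, nearly full and nearly empty regions. Finally, once charge redistribution is allowed for, a falling branch commonly leads to field domains. Whether it does so here is an open question.
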